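\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\hol}{Hol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Saddles with prescribed holonomy]
{A short construction of holomorphic saddles with prescribed holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}

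Rib\'on and Rosas proved that every germ of biholomorphism of $(\C^n,0)$ is the
holonomy of a separatrix of a saddle in $(\C^{n+1},0)$, and that the linear part
of the saddle can be prescribed in the absence of negative resonances. We give a
short, self-contained proof of both results. A multivalued first integral is
obtained from one Cauchy integral and the contraction principle, and the vector
field is then given by a formula. No almost complex structures are needed.

\section{Introduction}

Let $A\in\gl(n,\C)$ and let $G\colon(\C\times\C^n,0)\to(\C^n,0)$ be a holomorphic
germ such that $G(x,0)=0$ and $dG(0)=0$. The $x$-axis is a separatrix of the
foliation generated by
\begin{equation}\label{system}
\begin{aligned}
x'&=x\\
y'&=A\cdot y+G(x,y).
\end{aligned}
\end{equation}
Following the leaves above a small loop $x=x_0e^{i\theta}$, $0\le\theta\le2\pi$,
produces a germ of biholomorphism in $\diff(\C^n,0)$, the \emph{holonomy} of
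\eqref{system}. Let $[\hol]$ be the map that sends the analytic class of the
foliation, with its marked separatrix, to the conjugacy class of this germ. Our
purpose is to give a simple proof of the following result.

\begin{thm}[Rib\'on--Rosas \cite{RR}]\label{thm:onto}
The map $[\hol]$ is onto: every $h\in\diff(\C^n,0)$ is holomorphically conjugate
to the holonomy of some system \eqref{system}.
\end{thm}

For $n=1$ and $|h'(0)|=1$, this goes back to Martinet and Ramis \cite{MR} when
$h'(0)$ is a root of unity, and to P\'erez-Marco and Yoccoz \cite{PY} in general.
The main theorem of \cite{RR} is a finer statement in which $A$ is prescribed. It
requires some terminology. A matrix has \emph{negative spectrum} if the real
parts of its eigenvalues are negative.

\begin{defn}\label{def:weight}
Suppose that the semisimple part of $A$ is $\diag(\mu_1,\dots,\mu_n)$, and let
$e_1,\dots,e_n$ be the standard basis of $\C^n$. The \emph{weight} of the monomial
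$y^je_k$, where $j\in\Z_{\ge0}^n$ and $|j|=j_1+\dots+j_n\ge1$, is
\[
R_{j;k}=\mu_k-j_1\mu_1-\dots-j_n\mu_n .
\]
The monomial is a \emph{negative resonance} if $|j|\geq 2$ and $R_{j;k}$ is a
negative integer.
\end{defn}

Let $h(y)=e^{2\pi iA}y+O(|y|^2)$. A \emph{formal normal form of $h$ with respect to
$A$} is a conjugate $\tilde h=\psi\circ h\circ\psi^{-1}$, by a formal
diffeomorphism $\psi$, such that $\tilde A=d\psi(0)\,A\,d\psi(0)^{-1}$ has diagonal
semisimple part $\tilde A_s$ and $\tilde h$ commutes with $e^{2\pi i\tilde A_s}$.
(In the language of \cite{RR}, the semisimple part of $\tilde h$ is
$e^{2\pi i\tilde A_s}$.) The commutation means that all monomials of $\tilde h$
have integer weight for $\tilde A$.

\begin{thm}[Rib\'on--Rosas \cite{RR}]\label{thm:main}
Let $A$ have negative spectrum and let $h(y)=e^{2\pi iA}y+O(|y|^2)$ belong to
$\diff(\C^n,0)$. If some formal normal form of $h$ with respect to $A$ contains no
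negative resonance, then $h$ is holomorphically conjugate to the holonomy of a
system \eqref{system} with this matrix $A$.
\end{thm}

Formal normal forms always exist, by the Poincar\'e--Dulac theorem
\cite[Section~4]{IY}. So the hypothesis holds for every such $h$ if no monomial is
a negative resonance for $A$. An example in \cite[Section~4]{RR} shows that it
cannot be dropped. We derive both theorems from one statement.

\begin{pro}\label{pro:main}
Let $A$ have negative spectrum and diagonal semisimple part, and let
$h(y)=e^{2\pi iA}y+O(|y|^2)$ belong to $\diff(\C^n,0)$. Assume that
\begin{equation}\label{star}
\text{every monomial of $h$ satisfies } R_{j;k}=0 \text{ or } \re R_{j;k}>0 .
\end{equation}
Then $h$ is holomorphically conjugate to the holonomy of a system \eqref{system}
with this matrix $A$.
\end{pro}

Theorem \ref{thm:onto} follows by shifting a logarithm of $dh(0)$, as in
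\cite{RR}. Write $dh(0)=e^{2\pi iA_0}$, in linear coordinates where $A_0$ has
diagonal semisimple part, and let $b_0$ be the spectral radius of $A_0$. For
$|j|\ge2$, the weights for $A_0$ have modulus at most $b_0(|j|+1)\le3b_0(|j|-1)$.
Replacing $A_0$ by $A=A_0-mI$, with $m\in\Z$, adds $m(|j|-1)$ to them and does not
change $e^{2\pi iA}$. If $m>3b_0$, then $A$ has negative spectrum and the weight of
every nonlinear monomial has positive real part. The linear monomials of $h$ have
weight zero, so Proposition \ref{pro:main} applies.

The proof in \cite{RR}, the only earlier one that we know for $n\ge2$, cuts and
reglues a polynomial model foliation. The resulting abstract manifold is embedded
smoothly in $\C^{n+1}$, its almost complex structure is extended across
$\{x=0\}$, and this structure is integrated by the theorem of Nijenhuis and Woolf
\cite{NW}. We keep the starting point of \cite{RR}: the discrepancy between $h$
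and a polynomial model decays like a power of $|x|$ when it is carried towards
$\{x=0\}$. We then put $t=\log x$ and construct directly a first integral $H$ such
that
\[
H(t,y)=h\big(H(t+2\pi i,y)\big).
\]
In this difference equation $y$ is only a parameter. It can therefore be solved by
iteration on a fixed domain, with one-variable complex analysis.

The tools are not new. The integral in Section \ref{sec:difference} is the
classical Cauchy--Heine transform. Fixed point arguments based on it were used to
realize the Martinet--Ramis moduli of planar saddle-nodes by Sch\"afke and
Teyssier \cite{ST}, and those of planar resonant saddles by Teyssier \cite{T}. Our
change of time \eqref{tau}, which makes the data small at both ends of the path of
integration, is akin to \'Ecalle's twist as it is used in \cite{T}. What we add is
the application of this method to the holonomy itself, in any dimension and for
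any multipliers.

In Section \ref{sec:model} we deduce Theorem \ref{thm:main} from Proposition
\ref{pro:main} and build the model. In Section \ref{sec:main} we prove Proposition
\ref{pro:main}, assuming the existence statement in Proposition
\ref{pro:difference}. That statement is proved in Section \ref{sec:difference}.
Throughout, $B_r$ is the Euclidean ball $\{|y|<r\}$ of $\C^n$.

\section{Resonances and the model flow}\label{sec:model}

Let $A=S+N$ be the Jordan decomposition of a matrix with negative spectrum, where
$S=\diag(\mu_1,\dots,\mu_n)$. Put $a=\min_l(-\re\mu_l)>0$ and $b=\max_l|\mu_l|$.
Then
\begin{equation}\label{weights}
\re R_{j;k}\ge a|j|-b,\qquad |R_{j;k}|\le 2b|j| .
\end{equation}
Fix an integer $d\ge b/a$, so that $\re R_{j;k}>0$ whenever $|j|>d$. The meaning
of the weights is that
\begin{equation}\label{scaling}
e^{tS}\circ(y^je_k)\circ e^{-tS}=e^{tR_{j;k}}\,y^je_k .
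\end{equation}
In particular, a map commutes with all the $e^{tS}$ if and only if its monomials
have weight zero. Such a map is a polynomial of degree at most $d$.

\subsection{Reduction of Theorem \ref{thm:main} to Proposition \ref{pro:main}}
Let $\psi$, $\tilde A$, $\tilde h$ give a formal normal form without negative
resonances, and let $\psi_d$ be the Taylor polynomial of degree $d$ of $\psi$. The
convergent germ $\psi_d\circ h\circ\psi_d^{-1}$ has the same $d$-jet as $\tilde h$,
so its monomials of degree at most $d$ have weight in $\Z_{\ge0}$. Hence it
satisfies \eqref{star}, and Proposition \ref{pro:main} realizes it by a system
with matrix $\tilde A$. The linear change $y\mapsto d\psi(0)^{-1}y$ turns this
matrix into $A$. \qed

\subsection{The model flow}
By a \emph{flow} we mean a holomorphic action $(t,y)\mapsto\varphi_t(y)$ of $\C$ on
$\C^n$.

\begin{lem}\label{lem:model}
Let $A$ and $h$ be as in Proposition \ref{pro:main}. There exist $\delta>0$ and a
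flow $\varphi_t$, generated by a vector field $X(y)=Ay+O(|y|^2)$, such that
$\varphi_t\circ h\circ\varphi_{-t-2\pi i}$ is defined on $B_3$ when
$|\im t|\le2\pi$ and $\re t$ is sufficiently negative, and, uniformly there,
\begin{equation}\label{decay}
\varphi_t\circ h\circ\varphi_{-t-2\pi i}(y)=y+O\big(e^{\delta\re t}|y|^2\big).
\end{equation}
\end{lem}

\begin{proof}
Write $h=h_0+g$, where $h_0$ collects the monomials of weight zero. The linear part
of $h$ commutes with $S$, so $g=\sum g_{j;k}\,y^je_k$ starts in degree at least two.

\emph{The flow.} We interpolate the iterates of $h_0$ in the classical way. (If
$h_0$ is linear, as in the proof of Theorem \ref{thm:onto}, the result is just
$\varphi_t=e^{tA}$.) The map $u=e^{-2\pi iS}\circ h_0$ has linear part
$e^{2\pi iN}$. Its iterates $u^m$ commute with all the $e^{sS}$, so they have degree
at most $d$. On the space of polynomial maps of degree at most $d$, let $L$ be the
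linear operator that sends $q$ to the $d$-jet of $q\circ u$. It is unipotent
because, up to terms of higher degree, it acts on homogeneous maps by composition
with the unipotent matrix $e^{2\pi iN}$. Thus
\[
p_t=\sum_{l\ge0}\binom{t/2\pi i}{l}(L-I)^l(\id)
\]
is a finite sum, $p_t(y)$ is a polynomial in $(t,y)$, and
$p_{2\pi im}=L^m(\id)=u^m$ for $m\in\Z_{\ge0}$. The identities
\[
p_t(0)=0,\quad dp_t(0)=e^{tN},\quad p_t\circ p_{t'}=p_{t+t'},\quad
p_t\circ e^{sS}=e^{sS}\circ p_t
\]
are polynomial in $t,t'$ and hold for $t,t'\in2\pi i\Z_{\ge0}$, so they hold for
all $t,t'\in\C$. Therefore $\varphi_t=e^{tS}\circ p_t$ is a flow fixing $0$, with
$d\varphi_t(0)=e^{tA}$ and $\varphi_{2\pi i}=h_0$.

\emph{The estimate.} Let $|y|<3$, $|\im t|\le2\pi$ and $\re t\to-\infty$. We have
\[
\varphi_{-t-2\pi i}(y)=e^{-tS}w,\qquad
w=e^{-2\pi iS}p_{-t-2\pi i}(y)=O(|t|^\nu|y|)
\]
for some $\nu$. Since $\|e^{-tS}\|=O(e^{a\re t})$, this point tends to $0$, so $h$
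is defined at it. Using $h=\varphi_{2\pi i}+g$ and \eqref{scaling}, we get
\[
\varphi_t\circ h\circ\varphi_{-t-2\pi i}(y)=p_t\big(p_{-t}(y)+v\big),\qquad
v=\sum g_{j;k}\,e^{tR_{j;k}}\,w^je_k .
\]
By \eqref{star} and \eqref{weights}, there is $\delta>0$ such that
$\re R_{j;k}\ge\delta|j|$ for every monomial of $g$. For these monomials
$|e^{tR_{j;k}}|\le(e^{4\pi b}e^{\delta\re t})^{|j|}$. As $g$ converges and starts in
degree at least two, and as $e^{\delta \re t}|w|\to0$,
\[
v=O\big(e^{2\delta\re t}|w|^2\big)=O\big(|t|^{2\nu}e^{2\delta\re t}|y|^2\big).
\]
Finally, $p_t(p_{-t}(y)+v)-y$ is a polynomial in $(t,y,v)$ that vanishes for $v=0$,
so it is $O(|t|^{\nu'}|v|)$ for some $\nu'$. One of the two factors
$e^{\delta\re t}$ absorbs the powers of $|t|$, and \eqref{decay} follows.
\end{proof}

\section{Construction of the foliation}\label{sec:main}

Consider the horizontal strips
\[
D=\Big\{|\im t|<\frac\pi2\Big\},\qquad
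\Sigma=\Big\{-\frac\pi2<\im t<\frac{5\pi}2\Big\}.
\]
The following proposition is proved in the next section.

\begin{pro}\label{pro:difference}
For every $\delta>0$ there is $\varepsilon>0$ with the following property. If
$f\colon D\times B_3\to\C^n$ is holomorphic and
$|f(t,y)|\le\varepsilon e^{-\delta|\re t|}|y|^2$, then there is a holomorphic map
$U\colon\Sigma\times B_1\to\C^n$ such that $|U(t,y)-y|\le|y|^2$ and
\begin{equation}\label{difference}
U(t,y)=U(t+2\pi i,y)+f\big(t,U(t+2\pi i,y)\big),\qquad t\in D .
\end{equation}
\end{pro}

We now prove Proposition \ref{pro:main}. Let $\delta$, $\varphi_t$ and $X$ be given
by Lemma \ref{lem:model}.

\subsection*{The first integral}
Estimate \eqref{decay} gives decay at the left end of $D$ only, so we change time.
On $D\cup\{\re t<0\}$ the function $1+e^t$ has positive real part. For $T>0$, define
there, with the principal logarithm,
\begin{equation}\label{tau}
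\tau(t)=t-2\log(1+e^t)-T .
\end{equation}
If $\re t<0$, then $\tau(t+2\pi i)=\tau(t)+2\pi i$. If $t\in D$, then $\re e^t>0$,
so $|1+e^t|\ge\max(1,|e^t|)$ and
\[
\re\tau(t)\le-|\re t|-T,\qquad |\im\tau(t)|\le2\pi .
\]
By \eqref{decay}, we can fix $T$ so large that
\[
f(t,y)=\varphi_{\tau(t)}\circ h\circ\varphi_{-\tau(t)-2\pi i}(y)-y
\]
satisfies the hypothesis of Proposition \ref{pro:difference}. Let $U$ be the map
that it provides, and put
\[
H(t,y)=\varphi_{-\tau(t)}\big(U(t,y)\big),\qquad t\in\Sigma,\ \re t<0,\ y\in B_1 .
\]
Applying $\varphi_{-\tau(t)}$ to \eqref{difference} gives
\begin{equation}\label{monodromy}
H(t,y)=h\big(H(t+2\pi i,y)\big),\qquad t\in D,\ \re t<0 .
\end{equation}

\subsection*{The vector field}
From now on $\re t<-1$, $-1<\im t<2\pi+1$ and $|y|<1/8$. Apply Cauchy's inequality
to $U(t,y)-y$, with radius $1/2$ in the variable $t$ and radius $|y|$ in the
variable $y$. It gives
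\[
|\partial_tU|\le2|y|^2,\qquad \|\partial_yU-I\|\le4|y|\le 1/2 .
\]
Writing $M$ for the invertible matrix $d\varphi_{-\tau(t)}(U(t,y))$, we have
$\partial_yH=M\,\partial_yU$ and $\partial_tH=M(\partial_tU-\tau'X(U))$. Hence the
linear equation
\begin{equation}\label{integral}
\partial_tH+\partial_yH\cdot V=0
\end{equation}
has the unique solution
\begin{equation}\label{field}
V(t,y)=(\partial_yU)^{-1}\big(\tau'(t)X(U)-\partial_tU\big)
=\frac{1-e^t}{1+e^t}\,Ay+O(|y|^2),
\end{equation}
where the last term is uniform in $t$.

By \eqref{monodromy} and the chain rule, $V(t+2\pi i,y)$ also solves
\eqref{integral} at $(t,y)$ when $|\im t|<1$. So $V(t+2\pi i,y)=V(t,y)$ for these
$t$. Thus $V(t,y)=W(e^t,y)$, where $W$ is holomorphic on
$\{0<|x|<e^{-1}\}\times B_{1/8}$. By \eqref{field} the map $W$ is bounded, so it
extends holomorphically across $\{x=0\}$ by Riemann's removable singularity
theorem. By \eqref{field} again,
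\[
G(x,y):=W(x,y)-Ay=O\big(|x||y|+|y|^2\big).
\]
Therefore $G(x,0)=0$ and $dG(0)=0$, and we have obtained a system \eqref{system}
with matrix $A$.

\subsection*{The holonomy}
Let $h_1$ be the holonomy of this system along the loop $x=e^{-2+i\theta}$. It is
obtained by solving $dy/dt=V(t,y)$ from $t=-2$ to $t=-2+2\pi i$. By
\eqref{integral}, $H$ is constant along the solutions, so
$H(-2+2\pi i,h_1(y))=H(-2,y)$. Applying $h$ and using \eqref{monodromy}, we find
\[
H\big(-2,h_1(y)\big)=h\big(H(-2,y)\big).
\]
The germ $H(-2,\cdot)$ fixes $0$ and has invertible linear part $e^{-\tau(-2)A}$.
It conjugates $h_1$ to $h$, and Proposition \ref{pro:main} is proved. \qed

\begin{rem}
In Theorem \ref{thm:main} one can obtain $h$ itself on a transversal, as in
\cite{RR}. The conjugacy that we found between the holonomy on $\{x=e^{-2}\}$ and
$h$ is $\chi=\psi_d^{-1}\circ H(-2,\cdot)\circ d\psi(0)$. Its linear part
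$e^{-\tau(-2)A}$ commutes with $A$. So the change $(x,y)\mapsto(x,\chi(y))$
preserves the form \eqref{system} and the matrix $A$, and makes the holonomy equal
to $h$.
\end{rem}

\section{Proof of Proposition \ref{pro:difference}}\label{sec:difference}

We first treat the linear equation. For a holomorphic map $F\colon D\to\C^n$, put
$\|F\|_\delta=\sup_De^{\delta|\re t|}|F(t)|$.

\begin{lem}\label{lem:linear}
There is a linear operator $K$ that assigns to each $F$ with $\|F\|_\delta<\infty$
a holomorphic map $KF\colon\Sigma\to\C^n$ such that
\[
KF(t)-KF(t+2\pi i)=F(t)\quad(t\in D),\qquad
\sup_\Sigma|KF|\le C\|F\|_\delta,
\]
where $C=1+1/\delta$. If $F$ depends holomorphically on a parameter, with
$\|F\|_\delta$ bounded, then so does $KF$.
\end{lem}

\begin{proof}
Orient the lines $\im s=\pm\pi/4$ from left to right, and define
\[
J_\pm(t)=\frac1{2\pi i}\int_{\im s=\pm\pi/4}\frac{F(s)}{1-e^{t-s}}\,ds .
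\]
The map $J_\pm$ is $2\pi i$-periodic and holomorphic off the lines
$\im t\in\pm\pi/4+2\pi\Z$. If $t$ is at distance at least $\pi/4$ from these lines,
then $|1-e^{t-s}|\ge\sin(\pi/4)$ in the integral, so
\begin{equation}\label{kernel}
|J_\pm(t)|\le\|F\|_\delta/\delta .
\end{equation}
The integrand tends to $0$ at both ends of $D$ and has residue $F(t)$ at $s=t$. By
the residue theorem, $J_--J_+$ equals $F$ on $\{|\im t|<\pi/4\}$ and vanishes on
$\{\pi/4<\im t<7\pi/4\}$. Together with periodicity, this shows that the formulas
\[
KF(t)=
\begin{cases}
J_+(t)+F(t), & -\pi/2<\im t<\pi/4,\\
J_-(t), & -\pi/4<\im t<7\pi/4,\\
J_+(t), & \phantom{-}\pi/4<\im t<9\pi/4,\\
J_-(t)-F(t-2\pi i), & \phantom{-}7\pi/4<\im t<5\pi/2
\end{cases}
\]
agree on the overlaps. For $|\im t|<\pi/4$ they give
$KF(t)-KF(t+2\pi i)=J_-(t)-J_+(t)=F(t)$, and this identity extends to $D$ by
analytic continuation. To bound $KF$, use the four formulas for $\im t$ in
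$(-\pi/2,0]$, $[0,\pi]$, $[\pi,2\pi]$ and $[2\pi,5\pi/2)$ respectively. In each
case \eqref{kernel} applies. The dependence on parameters follows by
differentiation under the integral sign.
\end{proof}

\subsection*{End of the proof of Proposition \ref{pro:difference}}
Take $\varepsilon=1/(18C)$. Let $\mathcal E$ be the set of holomorphic maps
$U\colon\Sigma\times B_1\to\C^n$ with $|U(t,y)-y|\le|y|^2$. It is nonempty and
complete for the uniform distance, and its elements satisfy $|U(t,y)|\le2|y|<2$.
For $U\in\mathcal E$ define
\[
\Gamma U(\cdot,y)=y+K\Big[\,t\mapsto f\big(t,U(t+2\pi i,y)\big)\Big].
\]
By Lemma \ref{lem:linear}, the map $\Gamma U$ is holomorphic on $\Sigma\times B_1$
and $|\Gamma U(t,y)-y|\le4C\varepsilon|y|^2\le|y|^2$. So $\Gamma U\in\mathcal E$.
Cauchy's inequality gives $\|\partial_yf\|\le9\varepsilon e^{-\delta|\re t|}$ on
$D\times B_2$, whence
\[
\sup|\Gamma U_1-\Gamma U_2|\le9C\varepsilon\sup|U_1-U_2|=\tfrac12\sup|U_1-U_2| .
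\]
Thus $\Gamma$ has a fixed point $U\in\mathcal E$, and Lemma \ref{lem:linear} shows
that $U$ satisfies \eqref{difference}. \qed

\begin{thebibliography}{9}

\bibitem{IY}
Yu.~Ilyashenko and S.~Yakovenko,
\emph{Lectures on analytic differential equations},
Graduate Studies in Mathematics 86, Amer. Math. Soc., 2008.

\bibitem{MR}
J.~Martinet and J.-P.~Ramis,
\emph{Classification analytique des \'equations diff\'erentielles non lin\'eaires
r\'esonnantes du premier ordre},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 571--621.

\bibitem{NW}
A.~Nijenhuis and W.~B.~Woolf,
\emph{Some integration problems in almost-complex and complex manifolds},
Ann. of Math. (2) \textbf{77} (1963), 424--489.

\bibitem{PY}
R.~P\'erez-Marco and J.-C.~Yoccoz,
\emph{Germes de feuilletages holomorphes \`a holonomie prescrite},
Ast\'erisque \textbf{222} (1994), 345--371.

\bibitem{RR}
J.~Rib\'on and R.~Rosas,
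\emph{Nondegenerate germs of holomorphic foliations with prescribed holonomy},
Math. Z. \textbf{311} (2025), no.~4, article 80.
Section numbers refer to arXiv:2301.09707.

\bibitem{ST}
R.~Sch\"afke and L.~Teyssier,
\emph{Analytic normal forms for convergent saddle-node vector fields},
Ann. Inst. Fourier \textbf{65} (2015), 933--974; arXiv:1307.2840.

\bibitem{T}
L.~Teyssier,
\emph{Analytic normal forms for planar resonant saddle vector fields},
arXiv:2212.04300.

\end{thebibliography}

\end{document}
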